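\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\mathbf t}

\title{Taylor expansions of optimal order for stochastic partial differential equations with additive noise and nonsmooth drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Taylor expansions of Jentzen and Kloeden for a parabolic stochastic partial differential equation (SPDE) with additive noise require a smooth drift. For space--time white noise, each derivative of the drift gains at most a quarter of an order. We regroup these expansions and estimate their remainders for Nemytskii drifts of finite H\"older regularity $\alpha$, including bounded measurable and distributional drifts. For the stochastic heat equation with space--time white noise we obtain the order $\alpha+\frac{13}4$ if $\alpha\ge0$, and $\frac14+\frac14(\alpha+3)(\alpha+4)$ if $-1\le\alpha<0$. These orders are optimal among all approximations that depend polynomially on the drift, and we determine the optimal order for each degree. Approximations that depend polynomially on the noise, as the original expansions do, cannot exceed the order $1+\frac\alpha4$. The upper bounds extend to a class of coloured noises in any dimension.
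\end{abstract}

\noindent\textit{AMS subject classifications.} 60H15, 41A58, 65C30, 60H50.\\
\textit{Key words.} Taylor expansions, SPDE, regularization by noise, stochastic trees, lower error bounds.

\section{Introduction}

The order of a Taylor expansion is limited by the smoothness of the coefficients of the equation. For an ordinary differential equation, each derivative of the vector field gives one more power of the step size. The It\^o--Taylor expansions of a stochastic ordinary differential equation (SODE) need about two derivatives for this; see \cite{KP}. The cost is higher still for a parabolic SPDE
\begin{equation}\label{spde}
dU_t=[AU_t+F(U_t)]\,dt+B\,dW_t,\qquad U_0=u_0,\qquad t\in[0,1],
\end{equation}
whose solution is in general rougher in time than a Brownian motion.

Jentzen and Kloeden \cite{JK} obtained Taylor expansions for \eqref{spde} by iterating its mild form. Their Theorem~1 states that the expansion encoded by a stochastic wood $\mathbf w$ has an $L^p$-remainder of size $O((\Delta t)^{\ord(\mathbf w)})$. It assumes that $F$ is infinitely often Fr\'echet differentiable on a Hilbert space, with bounded derivatives. If the remainder involves only $k$ derivatives of $F$, then $\ord(\mathbf w)\le1+k\min(\gamma,\delta)$, where $\gamma$ and $\delta$ measure the regularity of the solution in space and time. For space--time white noise, $\gamma<\delta=\frac14$. The method was extended to multiplicative noise in \cite{J}; see also \cite{JKbook,DJR}. These results concern smooth coefficients. Fr\'echet differentiability on $L^2$ is especially restrictive, since it excludes every nonaffine Nemytskii operator $F(v)=f\circ v$; see \cite{DGK}.

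Much is now known about \eqref{spde} with irregular $f$. The equation is well posed for bounded measurable $f$ \cite{GyP} and for certain distributions \cite{ABLM}. Rates for Euler-type schemes with such drifts were proved in \cite{BDG,GHR}, and related methods give improved rates for smooth drifts \cite{DGK,AGK}. As far as we know, the order that a Taylor expansion can reach for a drift of given regularity has not been determined.

We determine it here for the stochastic heat equation with space--time white noise and $f\in\mathcal C^\alpha$, $\alpha\ge-1$. It equals
\[
\alpha+\tfrac{13}{4}\quad(\alpha\ge0),\qquad\qquad
\tfrac14+\tfrac14(\alpha+3)(\alpha+4)\quad(-1\le\alpha<0).
\]
Theorem~\ref{upper} gives expansions of this order, with no $\varepsilon$-loss and no spatial regularity of the initial value. It also covers drifts of polynomial growth and other noises. Theorem~\ref{lower} shows that no approximation that is polynomial in the drift does better. Thus expansions of arbitrarily high order cannot hold uniformly on any of these H\"older classes. It also shows that expansions of the form used in \cite{JK} cannot exceed the order $1+\frac\alpha4$. They need nine derivatives for the order $\frac{13}4$, which we obtain for every bounded measurable drift.

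We keep the recursive construction of \cite{JK}, but expand the drift around the solution of the linear equation instead of the frozen value $U_{t_0}$. Such perturbation series are classical; see, for example, \cite{GP}. The new part is the estimate of their remainders. We split $f$ into frequency blocks, in the spirit of \cite{CG}, and freeze the drift on dyadic time scales, as in stochastic sewing \cite{Le,ABLM}. The fluctuations are written as one space--time stochastic integral, by a variant of the mild It\^o formula \cite{DJR} and the It\^o--Tanaka trick \cite{FGP}. This uses averaging in space as well as time. For white noise it gains three derivatives, where the corresponding estimates of \cite{ABLM} gain up to two. Our estimates for expansions of degree zero and one are close to those of \cite{ABLM}. Oscillating drifts, which we use for the lower bounds, appear in lower bounds of a different kind in \cite{EMY}.

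Section~2 contains the assumptions. Section~3 introduces the integral operators and the first expansions. Section~4 describes the general expansion by trees and states the two theorems. Examples follow in Section~5, and the proofs are given in Section~6.

\section{Assumptions}

Let $D$ be an open subset of $\mathbb R^d$ or a torus. Let $W$ be a space--time white noise on $[0,1]\times D$ with respect to a normal filtration. All random fields are progressively measurable, jointly with the space variable. For a random function $X$ on $D$ we write
\[
\|X\|_p=\sup_{x\in D}(\E|X(x)|^p)^{1/p}.
\]
For bounded $D$ and $p\ge2$ this controls the norm of $L^p(\Omega;L^2(D))$ used in \cite{JK}.

\begin{assumption}[Linear operator $A$]\label{A1}
The semigroup $P_t=e^{At}$ has a measurable kernel $P_t(x,y)\ge0$, which satisfies the Chapman--Kolmogorov equation and $\int_DP_t(x,y)\,dy\le1$.
\end{assumption}

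For a random field $X$ we put $X_{r,s}=X_s-P_{s-r}X_r$.

\begin{assumption}[Stochastic convolution]\label{A2}
The stochastic convolution is
\[
O_t(x)=\int_0^t\!\!\int_D b_{t-v}(x,z)\,W(dv,dz),
\]
where $b_t\ge0$, the kernel of $P_tB$, is measurable and satisfies $P_s[b_t(\cdot,z)]=b_{s+t}(\cdot,z)$. For some $\delta\in(0,\frac12]$,
\[
\int_D b_t(x,z)^2\,dz\le Ct^{2\delta-1},\qquad t\in(0,1],\ x\in D.
\]
Moreover, with $\rho_t(x)=\E\,O_t(x)^2$, one of the following holds:
\begin{itemize}
\item[(a)] $\rho_t(x)\ge ct^{2\delta}$ for all $t$ and $x$, with $c>0$;
\item[(b)] $D=(0,1)$, $A$ is the Dirichlet Laplacian, $B$ is the identity and $\delta=\frac14$.
\end{itemize}
\end{assumption}

Fix an even real Schwartz function $\varphi$ on $\mathbb R$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For dyadic $\lambda\in\{1,2,4,\dots\}$, let $S_\lambda$ be convolution with $\lambda\varphi(\lambda\,\cdot)$. Put $S_{1/2}=0$ and $f_\lambda=S_\lambda f-S_{\lambda/2}f$. These operators, and all derivatives, act on the variable $u$ of $f(x,u)$. For a fixed $m\ge0$ let $|f|_m=\sup_{x,u}(1+|u|)^{-m}|f(x,u)|$ and
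\[
\|f\|_{\mathcal C^\alpha}=\max_{0\le k\le\alpha}|f^{(k)}|_m\quad(\alpha\in\mathbb N_0),\qquad
\|f\|_{\mathcal C^\alpha}=\sup_\lambda\lambda^\alpha|f_\lambda|_m\quad(\alpha\notin\mathbb N_0),
\]
with weak derivatives in the first case. For $m=0$ these are the usual Lipschitz and H\"older--Besov classes, and $\mathcal C^0$ consists of the bounded measurable functions. In all cases $|f_\lambda^{(k)}|_m\le C_k\lambda^{k-\alpha}\|f\|_{\mathcal C^\alpha}$.

\begin{assumption}[Drift term $F$]\label{A3}
We have $F(v)(x)=f(x,v(x))$, where $f(x,\cdot)$ is a tempered distribution depending measurably on $x$. With $\nu=\frac1\delta-1$, the norm $\|f\|_{\mathcal C^\alpha}$ is finite for some $m\ge0$ and some $\alpha>-\nu/2$.
\end{assumption}

We suppress the argument $x$ of $f$ and set
\[
a=\max(-\alpha,0),\qquad \eta=1-\delta a,\qquad \beta=\min(\nu,\nu+1-a).
\]
Thus $\eta=1$ for $\alpha\ge0$, and $\beta=\nu$ for $\alpha\ge-1$.

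\begin{assumption}[Solution]\label{A4}
The field $U$ satisfies $U_t=P_tu_0+K_t+O_t$, where
\[
K_t(x)=\lim_{\lambda\to\infty}\int_0^tP_{t-s}[(S_\lambda f)(U_s)](x)\,ds\quad\text{in probability}.
\]
For each $p\ge1$ there is $M_p$ such that $\|U_s\|_p\le M_p$ and $\|K_{r,s}\|_p\le M_p(s-r)^\eta$ for $0\le r\le s\le1$.
\end{assumption}

For $\alpha\ge0$, every mild solution with bounded moments satisfies this assumption; see Remark~\ref{density}. For $\alpha<0$ the formulation follows \cite{ABLM}. Weak solutions are allowed.

\section{Taylor expansions}

Fix $t_0\in[0,1)$ and write $\Delta t=t-t_0$. For $s\ge t_0$ put
\[
Z_s=P_{s-t_0}U_{t_0}+O_{t_0,s},\qquad R_s=U_s-Z_s,\qquad I[g]_s=\int_{t_0}^sP_{s-v}g_v\,dv .
\]
The field $Z$ solves the linear equation started from $U_{t_0}$. We expand $R$.

\subsection{Integral operators}

Let $\Lambda$ be a dyadic cutoff and $\tilde f=S_\Lambda f$. Define
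\[
J^k[g_1,\dots,g_k]=\frac1{k!}\,I[\tilde f^{(k)}(Z)g_1\cdots g_k],\qquad k\ge0.
\]
The corresponding remainder operators are $J_*^0=I[\tilde f(U)]$ and
\[
J_*^k[g_1,\dots,g_k]=\int_0^1I[\tilde f^{(k)}(Z+\theta R)g_1\cdots g_k]\,\frac{(1-\theta)^{k-1}}{(k-1)!}\,d\theta,\qquad k\ge1.
\]
The tail $T=R-J_*^0$ is the contribution of the frequencies above $\Lambda$. Integration by parts in $\theta$ and the identity $R=J^0_*+T$ give
\begin{equation}\label{rec}
J_*^k[g_1,\dots,g_k]=J^k[g_1,\dots,g_k]+J_*^{k+1}[g_1,\dots,g_k,J_*^0]+J_*^{k+1}[g_1,\dots,g_k,T]
\end{equation}
for all $k\ge0$.

\subsection{The first expansions}

Inserting \eqref{rec} repeatedly into $R=J^0_*+T$ and keeping the terms without stars or tails, we obtain
\begin{align*}
\Psi_1^\Lambda&=I[\tilde f(Z)],\\
\Psi_2^\Lambda&=\Psi_1^\Lambda+I[\tilde f'(Z)\Psi_1^\Lambda],\\
\Psi_3^\Lambda&=\Psi_2^\Lambda+I\big[\tilde f'(Z)I[\tilde f'(Z)\Psi_1^\Lambda]\big]+\tfrac12I[\tilde f''(Z)(\Psi_1^\Lambda)^2].
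\end{align*}
These depend only on $U_{t_0}$ and on the noise after time $t_0$. In the notation of \cite{JK}, $Z=U_{t_0}+I_0^0+I_2^0$. Formally, and without the cutoff, each of our terms therefore sums infinitely many of the trees there, which differ only in their leaves of types $0$ and $2$.

\section{Systematic derivation of Taylor expansions of optimal order}

\subsection{Stochastic trees and woods}\label{woods}

A tree is a finite rooted tree in which the children of each node are ordered. Each node is \emph{plain}, \emph{active} or a \emph{tail}, and tails are leaves. If the root of $\tr$ has the subtrees $\tr_1,\dots,\tr_k$, then $\Phi(\tr)$ is
\[
J^k[\Phi(\tr_1),\dots,\Phi(\tr_k)],\qquad J_*^k[\Phi(\tr_1),\dots,\Phi(\tr_k)]\qquad\text{or}\qquad T,
\]
according to the type of the root. A wood is a finite list of trees, and its value is the sum of their values.

Fix $N\in\mathbb N_0$. Start with the wood consisting of a single active node and a single tail, which has the value $R$. Whenever a tree has at most $N$ nodes, no tail and some active node, take its first active node in depth-first order and replace the tree by three trees. In the first, this node becomes plain. In the second it receives an active leaf as a new last child, and in the third a tail. By \eqref{rec}, the value of the wood is unchanged.

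Each step adds a node or makes a node plain, so the procedure terminates. The final wood consists of
\begin{itemize}
\item[(I)] trees with at most $N$ nodes, all plain;
\item[(II)] trees with exactly $N+1$ nodes and no tail;
\item[(III)] trees with at most $N+1$ nodes and exactly one tail.
\end{itemize}
Every tree of kind (I) occurs exactly once. Indeed, the steps leading to it are forced: the current node must receive a child until it has the prescribed number of children, and must then become plain. The \emph{Taylor approximation of degree $N$} is
\[
\Psi_N^\Lambda=\sum_{\tr\text{ of kind (I)}}\Phi(\tr).
\]
Its remainder $U-Z-\Psi_N^\Lambda$ is the sum over the trees of kinds (II) and (III) in the final wood.

\subsection{Order of an expansion}

Define
\begin{equation}\label{ord}
\ord(N)=1+\eta n-\delta(n-\alpha)_+,\qquad\text{where } n=\min(N,\alpha+\beta).
\end{equation}
This increases strictly until $N$ reaches $\alpha+\beta$. From then on it equals
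\[
\omega=1+\eta(\alpha+\beta)-\delta\beta .
\]
For $\alpha\ge0$ we have $\omega=\alpha+\delta+\frac1\delta-1$.

\begin{theorem}\label{upper}
Let Assumptions \ref{A1}--\ref{A4} hold, and let $N\in\mathbb N_0$ and $p\in[1,\infty)$. There is a constant $C$ such that the following holds for all $0\le t_0<t\le1$.
\begin{itemize}
\item[(i)] If $\Lambda\le(\Delta t)^{-\eta}<2\Lambda$ and $N\ne\alpha+\beta$, then
\[
\|U_t-Z_t-\Psi_N^\Lambda(t)\|_p\le C(\Delta t)^{\ord(N)} .
\]
For $N=\alpha+\beta$ this holds with the additional factor $1+|\log\Delta t|$. In particular, the remainder is $O((\Delta t)^\omega)$ for every $N>\alpha+\beta$.
\item[(ii)] If $N<\alpha+\beta+1$, then $\Psi_N(t)=\lim_{\Lambda\to\infty}\Psi_N^\Lambda(t)$ exists in $\|\cdot\|_p$ and satisfies the same estimate.
\end{itemize}
The constant depends only on $p,N,\alpha,m$, the constants of Assumption~\ref{A2}, a bound for $\|f\|_{\mathcal C^\alpha}$ and finitely many of the $M_q$.
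\end{theorem}

By (ii) with $N=\lceil\alpha+\beta\rceil$, the order $\omega$ is reached without a cutoff, up to a logarithm if $\alpha+\beta$ is an integer.

\begin{remark}
The construction also makes sense under the Hilbert space assumptions of \cite{JK}, with $F^{(k)}$ in place of $\tilde f^{(k)}$ and $T=0$. A tree of kind (II) is then an $(N+1)$-fold time integral of bounded multilinear maps applied to $F(Z)$ and $F(U)$. Hence the order is $N+1$, whatever $\gamma$ and $\delta$ are. This corresponds to the elementary case $N\le\alpha$ of Theorem~\ref{upper}. The regularizing effect of the noise is needed for $N>\alpha$.
\end{remark}

\subsection{Optimality of the order}\label{opt}

Let $B$ be the identity. Let $A$ be either the Dirichlet Laplacian on $(0,1)$, or $-(-\partial_x^2)^{\kappa/2}$ on $\mathbb R/\mathbb Z$ with $1<\kappa\le2$. In the second case Assumption~\ref{A2}(a) holds with $\delta=\frac12-\frac1{2\kappa}$, so every $\delta\in(0,\frac14]$ occurs. Take $u_0=0$, $t_0=0$ and $m=0$.

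Let $\mathcal B$ be the set of finite sums $f(u)=\sum_jc_j\cos(\lambda_ju+\vartheta_j)$ with $\|f\|_{\mathcal C^\alpha}\le1$. For $f\in\mathcal B$ let $U^f$ be the unique mild solution. An \emph{approximation} is any map $Y:\mathcal B\to L^2(\Omega\times D)$, and its error at time $t$ is
\[
\err_t(Y)=\sup_{f\in\mathcal B}|U_t^f-Y(f)|_{L^2(\Omega\times D)} .
\]
We say that $Y$ has degree at most $N$ \emph{in the drift} if, on the intersection of $\mathcal B$ with any finite-dimensional space, it is a polynomial of degree at most $N$ with coefficients in $L^2(\Omega\times D)$. It has degree at most $N$ \emph{in the noise} if every $Y(f)$ lies in the sum of the Wiener chaoses of order at most $N$.

The approximation $Z_t+\Psi_N^\Lambda(t)$ has degree at most $N$ in the drift. Each expansion of \cite{JK} has finite degree in both senses.

\begin{theorem}\label{lower}
In this setting let $\alpha\ge-1$ and $N\in\mathbb N_0$. The constant of Theorem~\ref{upper} can be chosen uniformly in $f\in\mathcal B$. Conversely, there are $c,t_*>0$ such that for all $t\in(0,t_*]$:
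\begin{itemize}
\item[(i)] $\err_t(Y)\ge c\,t^{\ord(N)}$ for every $Y$ of degree at most $N$ in the drift;
\item[(ii)] $\err_t(Y)\ge c\,t^{1+\alpha\delta}$ for every $Y$ of degree at most $N$ in the noise.
\end{itemize}
\end{theorem}

Here $Y$ may depend on $t$ and on the whole path of the noise. Part (i) shows that \eqref{ord} is the optimal exponent for each degree. Part (ii) shows that nonpolynomial functionals of the noise, such as $I[f(Z)]$, cannot be avoided.

We do not claim optimality for $\alpha<-1$ or for coloured noise, and we do not know whether the logarithm at $N=\alpha+\beta$ is needed. The cost of simulating the terms is not considered here.

\section{Examples}

\subsection{Space--time white noise}

Consider the heat equation with space--time white noise on $\mathbb R$, or on $(0,1)$ with Dirichlet, Neumann or periodic boundary conditions. Then $\delta=\frac14$ and $\nu=3$, so Theorem~\ref{upper} applies for all $\alpha>-\frac32$. Outside the Dirichlet case, \cite[Theorem~2.6]{ABLM} provides a solution satisfying Assumption~\ref{A4} for $-\frac32<\alpha<0$, if $u_0$ is bounded, $m=0$ and $f$ does not depend on $x$.

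The table lists some orders. A star marks a logarithmic factor, and the last column is the bound of Theorem~\ref{lower}(ii).
\[
\begin{array}{lc|ccc|c|c}
\text{drift}&\alpha&N=1&N=2&N=3&\omega&1+\alpha/4\\ \hline
\mathcal C^{-1}\text{, including Dirac masses}&-1&5/4&7/4^{\,*}&7/4&7/4&3/4\\
\text{bounded measurable}&0&7/4&5/2&13/4^{\,*}&13/4&1\\
\text{Lipschitz}&1&2&11/4&7/2&17/4&5/4\\
\text{Lipschitz derivative}&2&2&3&15/4&21/4&3/2
\end{array}
\]
The Allen--Cahn drift $f(u)=u-u^3$ belongs to every $\mathcal C^\alpha$ with $m=3$. For solutions with bounded moments, $\Psi_N$ therefore has order $N+1$ for every $N$.

\subsection{Coloured noise and SODEs}

Let $A=\Delta$ on $\mathbb R^d$, and let $B$ be convolution with $|x|^{-(d+\kappa)/2}$, where $0<\kappa<\min(2,d)$. The spatial covariance of the noise is a multiple of $|x|^{-\kappa}$. By scaling, Assumption~\ref{A2}(a) holds with $\delta=\frac12-\frac\kappa4$. For fixed $\alpha\ge0$, the order $\omega=\alpha+\delta+\frac1\delta-1$ increases as the noise becomes rougher, and tends to infinity as $\delta\to0$.

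If $B$ is convolution with a nonzero nonnegative $L^2$-function on a torus, the noise is of trace class and $\delta=\frac12$. Then $\omega=\alpha+\frac32$ for $\alpha\ge0$. A constant kernel and data independent of $x$ give a scalar SODE with additive noise.

\section{Proofs}

We shift time so that $t_0=0$ and $\Delta t=t\le1$, and assume $p\ge2$. For a field $X$ with $X_0=0$ and for $\sigma\in[0,1]$ let
\[
[X]_{\sigma,p}=\sup_{0\le r<s\le t}\Big(\frac t{s-r}\Big)^\sigma\|X_{r,s}\|_p .
\]
This is increasing in $\sigma$ and dominates $\sup_{s\le t}\|X_s\|_p$.

\subsection{Averaging of a single frequency}

For real $\lambda\ge1$, call $g$ a \emph{$\lambda$-block} if the Fourier transform of each $g(y,\cdot)$ is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$. For $\lambda=1$ we allow the support $[-2,2]$. Let $G_\rho$ be convolution in $u$ with the centred Gaussian law of variance $\rho$. For $\rho$ in a bounded interval, a $\lambda$-block satisfies
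\begin{equation}\label{smooth}
|G_\rho g^{(j)}(y,u)|\le C_j\lambda^je^{-c\lambda^2\rho}|g|_m(1+|u|)^m .
\end{equation}
Indeed, $G_\rho g^{(j)}$ is the convolution of $g$ with $\lambda^{j+1}k(\lambda\,\cdot)$, where $\hat k(\xi)$ is $(i\xi)^je^{-\lambda^2\rho\xi^2/2}$ times a fixed smooth cutoff to an annulus. All Schwartz seminorms of $k$ are $O(e^{-c\lambda^2\rho})$. For $\lambda=1$ one uses a cutoff to an interval.

With $c$ from \eqref{smooth}, put
\[
\chi_v(y)=e^{-c\lambda^2\rho_v(y)},\qquad \tau=\lambda^{-1/\delta},\qquad\text{so that }\lambda\tau=\tau^{1-\delta}=\lambda^{-\nu}.
\]

\begin{lemma}\label{kernel}
There is a function $\bar\chi\ge0$ on $D$ such that
\begin{equation}\label{chi1}
\chi_v(y)\le e^{-c'(v/\tau)^{2\delta}}+\bar\chi(y),\qquad \int_0^1P_v\bar\chi(x)\,dv\le C\tau .
\end{equation}
Moreover, for $0<h\le1$,
\begin{equation}\label{chi2}
\bigg|\int_0^hP_{h-v}[\chi_v\,b_v(\cdot,z)](x)\,dv\bigg|_{L^2(dz)}\le C\tau h^{\delta-1/2}.
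\end{equation}
The constants do not depend on $\lambda$, $h$ or $x$.
\end{lemma}

\begin{proof}
Since $P_{h-v}b_v=b_h$, the term $e^{-c'(v/\tau)^{2\delta}}$ contributes at most $C\tau b_h(x,z)$ to the integral in \eqref{chi2}. In case (a) of Assumption~\ref{A2} we take $\bar\chi=0$, and the proof is complete.

In case (b) let $d(y)=\min(y,1-y)$. Domain monotonicity and scaling give $P_{2v}(y,y)\ge cv^{-1/2}$ for $v\le d(y)^2$. Hence $\rho_v(y)\ge c\min(v^{1/2},d(y))$, and we can take $\bar\chi=e^{-c'\lambda^2d}$. The Green function at $(x,y)$ is at most $d(y)$, so the integral in \eqref{chi1} is at most $\int d\,\bar\chi\le C\lambda^{-4}=C\tau$.

We also have $\bar\chi\le C\tau d^{-2}$. For $|\zeta|_{L^2}=1$, Hardy's inequality $|w/d|_{L^2}\le2|w'|_{L^2}$ on $H_0^1$ and the sine expansion give
\begin{align*}
\int_0^h\!\!\int_DP_{h-v}(x,y)\bar\chi(y)|P_v\zeta(y)|\,dy\,dv
&\le C\tau\int_0^h|\partial_yP_{h-v}(x,\cdot)|_{L^2}\,|\partial_yP_v\zeta|_{L^2}\,dv\\
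&\le C\tau\int_0^h(h-v)^{-3/4}v^{-1/2}\,dv\le C\tau h^{-1/4}.
\end{align*}
Now \eqref{chi2} follows by duality.
\end{proof}

\begin{lemma}\label{key}
Let $g$ be a $\lambda$-block with $|g|_m\le1$, let $k\ge0$ and put $q=(k+2)p$. Let $X,X^1,\dots,X^k$ be fields vanishing at time $0$. Suppose that $V=Z+X$ has bounded moments and that
\[
\|X_{r,s}\|_q\le M(s-r)^{\eta'},\qquad 0\le r<s\le t,
\]
for some $\eta'\in(0,1]$. Then, for $\gamma\in[0,\nu]$,
\begin{equation}\label{keyest}
\big[I[g(V)X^1\cdots X^k]\big]_{1-\delta\gamma,p}\le Ct\Big((\lambda t^\delta)^{-\gamma}+M\lambda^{1-\eta'/\delta}\Big)\prod_{j=1}^k[X^j]_{\delta\gamma,q}.
\end{equation}
The constant is independent of $\lambda,t,M$, and depends on the moments of $V$ only if $m>0$. If $m=k=0$, one can take $q=p$.
\end{lemma}

\begin{proof}
Put $\sigma=\delta\gamma\le1-\delta$ and assume $[X^j]_{\sigma,q}\le1$. Let $0\le t_1<t_2\le t$ and $h=t_2-t_1$. It suffices to show
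\begin{equation}\label{incr}
\bigg\|\int_{t_1}^{t_2}P_{t_2-s}[g(V_s)X_s^1\cdots X_s^k]\,ds\bigg\|_p\le C\big(\tau^\sigma h^{1-\sigma}+M\lambda\tau^{\eta'}h\big).
\end{equation}
The left side is at most $Ch$, so we may assume $h>\tau$.

Fix $s\in(t_1,t_2]$ and $y\in D$. For $r\le s$ put
\[
\Pi(r)=\prod_{j=1}^kP_{s-r}X_r^j(y),\qquad
\Gamma(r)=G_{\rho_{s-r}(y)}g\big(P_{s-r}V_r(y)\big)\,\Pi(r).
\]
Then $\Gamma(s)=g(V_s(y))\prod_jX_s^j(y)$. We telescope $\Gamma$ along the times $r_0=s$ and $r_n=\max(s-2^{n-1}\tau,t_1)$, $n\ge1$. Whenever $r_n>t_1$, we have
\[
2^n\tau\le2h,\qquad r_n-r_{n+1}\le2^n\tau,\qquad s-r_n\ge(2^n-1)\tau/2 .
\]

For such an $n$ write $r=r_{n+1}$ and $r'=r_n$. For $v\in[r,r']$ let
\[
\xi_v=P_{s-r}V_r(y)+\int_r^v\!\!\int_Db_{s-w}(y,z)\,W(dw,dz).
\]
This martingale has $d\langle\xi\rangle_v=-d\rho_{s-v}(y)$. It\^o's formula therefore gives
\[
G_{\rho_{s-r'}(y)}g(\xi_{r'})\Pi(r)-\Gamma(r)=\int_r^{r'}\!\!\int_D\Theta(v)\,b_{s-v}(y,z)\,W(dv,dz),
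\]
where $\Theta(v)=G_{\rho_{s-v}(y)}g'(\xi_v)\Pi(r)$ is adapted. By \eqref{smooth}, $|\Theta(v)|_{L^p}\le C\lambda\chi_{s-v}(y)$.

Let $A_n=\Gamma(r')-G_{\rho_{s-r'}(y)}g(\xi_{r'})\Pi(r)$. We have
\[
P_{s-r'}V_{r'}(y)-\xi_{r'}=P_{s-r'}X_{r,r'}(y),\qquad
P_{s-r'}X^j_{r'}-P_{s-r}X^j_r=P_{s-r'}X^j_{r,r'}.
\]
The mean value theorem, \eqref{smooth} and H\"older's inequality give
\[
|A_n|_{L^p}\le C\chi_{s-r_n}(y)\big(M\lambda(2^n\tau)^{\eta'}+(2^n\tau/t)^\sigma\big).
\]
Summing over $n$, we obtain
\[
\Gamma(s)=\Gamma(t_1)+\sum_nA_n+\int_{t_1}^s\!\int_D\Theta(v)\,b_{s-v}(y,z)\,W(dv,dz).
\]
We integrate each of the three terms against $P_{t_2-s}(x,y)\,dy\,ds$ and estimate it in $L^p$.

Since $|\Gamma(t_1)|_{L^p}\le C\chi_{s-t_1}(y)$, the first term contributes at most $C\tau$ by \eqref{chi1}. Again by \eqref{chi1}, the second contributes at most
\begin{multline*}
C\sum_{n:\,2^n\tau\le2h}\big(he^{-c2^{2\delta n}}+\tau\big)\big(M\lambda(2^n\tau)^{\eta'}+(2^n\tau/t)^\sigma\big)\\
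\le C\big(M\lambda\tau^{\eta'}h+h(\tau/t)^\sigma+M\lambda\tau h^{\eta'}+\tau\log(4h/\tau)\big).
\end{multline*}

By the stochastic Fubini theorem, the third term becomes one stochastic integral over $[t_1,t_2]\times D$. As $b\ge0$, its integrand at $(v,z)$ has $L^p$-norm at most
\[
C\lambda\int_0^{t_2-v}P_{t_2-v-w}[\chi_w\,b_w(\cdot,z)](x)\,dw .
\]
The Burkholder--Davis--Gundy and Minkowski inequalities and \eqref{chi2} bound its contribution by
\[
C\lambda\tau\Big(\int_{t_1}^{t_2}(t_2-v)^{2\delta-1}\,dv\Big)^{1/2}\le C\tau^{1-\delta}h^\delta .
\]

Finally, $\tau<h\le t$ implies $\tau h^{\eta'}\le\tau^{\eta'}h$, $h(\tau/t)^\sigma\le\tau^\sigma h^{1-\sigma}$ and
\[
\tau\le\tau\log(4h/\tau)\le C\tau^{1-\delta}h^\delta\le C\tau^\sigma h^{1-\sigma}.
\]
This proves \eqref{incr}. If $m=k=0$, H\"older's inequality was not needed.
\end{proof}

\begin{remark}\label{density}
Let $\alpha\ge0$ and let $U$ be a mild solution with bounded moments. The bound on $K_{r,s}$ in Assumption~\ref{A4} is immediate. For $\alpha>0$ the limit there follows by dominated convergence.

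For $\alpha=0$ we have $S_\lambda f\to f$ almost everywhere in $u$, so it suffices that $U_s(y)$ has a density for $s>0$. We use the argument of \cite{FP}. Write $U_s=P_hU_{s-h}+O_{s-h,s}+K_{s-h,s}$. For bounded $g$ and $h<s$, \eqref{smooth} gives
\[
|\E\,g_\lambda(U_s(y))|\le C\sup|g|\,(\lambda h+\chi_h(y)).
\]
With $h=\lambda^{-3/2}$ this is summable over large dyadic $\lambda$. By duality, the frequency decomposition of the law of $U_s(y)$ converges in $L^1(\mathbb R)$.
\end{remark}

\subsection{Proof of Theorem \ref{upper}}

Let $\Lambda\le t^{-\eta}<2\Lambda$. We omit the moment exponent from $[\,\cdot\,]_\sigma$. Each bound below holds for every exponent on the left, with a larger one on the right. Since the trees are finite, only finitely many exponents occur.

The definitions and $2a<\nu$ imply
\begin{equation}\label{par}
a<\beta\le\nu,\qquad \delta a\le\delta\beta\le\eta,\qquad \delta a\le1-\delta\beta .
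\end{equation}
They also imply
\begin{equation}\label{dom}
\lambda^{1-\eta/\delta}=\lambda^{a-\nu}\le\min\big(1,(\lambda t^\delta)^{-\beta}\big)\qquad\text{for }1\le\lambda\le t^{-\eta}.
\end{equation}
Indeed, $a-\nu+\beta=\min(a,1)$, so we need $\eta\min(a,1)\le\delta\beta$. This is an equality for $a\ge1$. For $a\le1$ we have $\delta\beta-\eta a=(1-a)(1-\delta-\delta a)\ge0$.

\begin{lemma}\label{nodes}
Let $V=Z+\theta R$ with $\theta\in[0,1]$. Let $\lambda$ be dyadic, and suppose that $\lambda\le\Lambda$ or $\theta=0$. Then
\begin{align}
\big[I[f_\lambda^{(k)}(V)X^1\cdots X^k]\big]_{\delta a}&\le Ct\lambda^{k-\alpha}\min\big(1,(\lambda t^\delta)^{-\beta}\big)\prod_j[X^j]_\eta,\label{special}\\
\big[I[(S_\lambda f)^{(k)}(V)X^1\cdots X^k]\big]_\eta&\le Ct^\eta\lambda^k\prod_j[X^j]_{\delta a}.\label{ordinary}
\end{align}
Moreover, $[T]_{\delta a}\le Ct^\omega$.
\end{lemma}

\begin{proof}
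Since $R_{r,s}=K_{r,s}$, Lemma~\ref{key} applies with $\eta'=\eta$ and $M=\theta M_q$. If $\theta=0$, the term containing $M$ vanishes. If $\lambda\le\Lambda$ and $0\le\gamma\le\beta$, it is absorbed by the first term, by \eqref{dom}. Taking $\gamma=0$ and $\gamma=\beta$ and using \eqref{par}, we obtain \eqref{special}.

For $\alpha\ge0$, \eqref{ordinary} follows directly from $|(S_\lambda f)^{(k)}|_m\le C\lambda^k$. Let $\alpha<0$ and write $S_\lambda f=\sum_{\mu\le\lambda}f_\mu$. If $k\ge1$, the choice $\gamma=a$ gives the factor $Ct\mu^{k+a}(\mu t^\delta)^{-a}=Ct^\eta\mu^k$ for each block. These factors sum to at most $Ct^\eta\lambda^k$.

If $k=0$, we use the trivial bound and \eqref{incr} with $\gamma=\nu$. An increment over an interval of length $h$ is then bounded by
\begin{equation}\label{leaf}
C\sum_\mu\mu^a\min\big(h,\ \mu^{-\nu}h^\delta+M\mu^{a-\nu}h\big)\le Ch^\eta\big(1+Mh^{\delta(\nu-a)}\big).
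\end{equation}
Here we split the sum at $\mu=h^{-\delta}$ and used $0<2a<\nu$. This proves \eqref{ordinary}.

For all dyadic $\lambda$, Lemma~\ref{key} gives
\[
\big[I[f_\lambda(U)]\big]_{\delta a}\le Ct\lambda^{-\alpha}\big((\lambda t^\delta)^{-\beta}+\lambda^{a-\nu}\big).
\]
Both terms decay geometrically along the dyadic numbers. Applied on the original interval $[0,1]$, this shows that the limit in Assumption~\ref{A4} holds in $\|\cdot\|_p$, and hence commutes with the semigroup. So for every starting time $R=\sum_\lambda I[f_\lambda(U)]$ and $T=\sum_{\lambda>\Lambda}I[f_\lambda(U)]$. Summing and using \eqref{dom} at $\lambda=\Lambda$, we get
\[
[T]_{\delta a}\le Ct\Lambda^{-\alpha}(\Lambda t^\delta)^{-\beta}\le Ct^\omega.\qedhere
\]
\end{proof}

For a tree without tails, let $\Phi^\lambda(\tr)$ be defined like $\Phi(\tr)$, with $S_\lambda f$ in place of $\tilde f$ and with $R$ unchanged. In particular $\Phi^{1/2}(\tr)=0$.

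\begin{lemma}\label{trees}
Let $\tr$ have $n+1$ nodes and no tail. If $\lambda\le\Lambda$, or if all nodes are plain, then
\[
[\Phi^\lambda(\tr)-\Phi^{\lambda/2}(\tr)]_0\le Ct^{1+\eta n}\lambda^{n-\alpha}\min\big(1,(\lambda t^\delta)^{-\beta}\big).
\]
\end{lemma}

\begin{proof}
By multilinearity the difference is a sum of $n+1$ terms. In each, one node carries $f_\lambda$ and the others carry $S_\lambda f$ or $S_{\lambda/2}f$. Fix the parameters $\theta$ of the active nodes and estimate from the leaves to the root. Use \eqref{special} at the distinguished node and \eqref{ordinary} elsewhere.

These estimates fit together. The subtrees of the distinguished node are bounded in $[\,\cdot\,]_\eta$, as \eqref{special} requires. All subtrees are bounded in $[\,\cdot\,]_{\delta a}$, as \eqref{ordinary} requires. The numbers of children add up to $n$, so the product of the factors is the stated bound. It is uniform in the parameters $\theta$, and we integrate over them.
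\end{proof}

We can now estimate the remainder described in Section~\ref{woods}. A tree of kind (III) with $n$ nodes besides its tail has $n$ edges. By Lemma~\ref{nodes} its value is bounded by
\[
C(t^\eta\Lambda)^n[T]_{\delta a}\le Ct^\omega\le Ct^{\ord(N)}.
\]

Consider a tree of kind (II). If $N\le\alpha$, then $|\tilde f^{(k)}|_m\le C$ for all $k\le N$, so its value is bounded by $Ct^{N+1}$. If $N>\alpha$, Lemma~\ref{trees} gives the bound $Ct^{1+\eta N}\Sigma$, where
\[
\Sigma=\sum_{\lambda\le\Lambda}\lambda^{N-\alpha}\min\big(1,(\lambda t^\delta)^{-\beta}\big)\le C
\begin{cases}
t^{-\delta(N-\alpha)},&N<\alpha+\beta,\\
t^{-\delta\beta}(1+|\log t|),&N=\alpha+\beta,\\
t^{-\delta\beta-\eta(N-\alpha-\beta)},&N>\alpha+\beta.
\end{cases}
\]
This proves (i).

If $N<\alpha+\beta+1$, a tree of kind (I) has $n<\alpha+\beta$ edges. By Lemma~\ref{trees},
\[
\sum_{\lambda>\Lambda}[\Phi^\lambda(\tr)-\Phi^{\lambda/2}(\tr)]_0\le Ct^{1+\eta n-\delta\beta}\Lambda^{n-\alpha-\beta}\le Ct^\omega .
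\]
So the limit in (ii) exists and differs from $\Psi_N^\Lambda$ by $O(t^\omega)$. This proves (ii).\qed

\subsection{Proof of Theorem \ref{lower}}

\subsubsection{Uniformity of the upper bound}

We must bound the constants $M_p$ uniformly over $\mathcal B$. This is immediate for $\alpha\ge0$. For $\alpha<0$, let $M$ be the supremum of $\|K_{r,s}\|_p/(s-r)^\eta$ over $s-r\le h_0$. It is finite because each $f\in\mathcal B$ is bounded.

Apply \eqref{leaf} with $V=U^f$ on each such interval. Since $m=k=0$, we may take $q=p$, and we obtain
\[
M\le C+Ch_0^{\delta(\nu-a)}M
\]
with $C$ independent of $f$. A small fixed $h_0$ gives $M\le2C$. Longer intervals are handled by subdivision, and the moments of $U^f=K+O$ are then bounded as well.

\subsubsection{Preparations for the lower bounds}

Here $Z=O$, $\beta=\nu$, $a\le1$ and $\delta\le\frac14$. Put $\ell(t)=t^{1-2\delta}$. For both equations and small $t$ we have the standard bounds
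\begin{align}
P_t(y,z)&\ge c/\ell(t)&&\text{if }y\in[\tfrac14,\tfrac34],\ |y-z|\le\ell(t),\label{hk}\\
\E|O_s(y)-O_{s'}(y')|^2&\le Ct^{2\delta}&&\text{if }|s-s'|\le t,\ |y-y'|\le\ell(t).\label{var}
\end{align}
The first follows from scaling, together with domain monotonicity or periodization. The second follows from the eigenfunction expansion. For $x\in D_0=[\frac13,\frac23]$ let
\[
\mathcal Q_x=[t/4,t/2]\times\{y:|y-x|\le\ell(t/2)\}.
\]
By \eqref{hk}, for small $t$,
\begin{equation}\label{box}
P_{t-s}(x,y)\ge c/\ell(t),\qquad I[1]_s(y)\ge ct\qquad\text{for }(s,y)\in\mathcal Q_x .
\end{equation}

Fix a small $\varepsilon\in(0,1)$. The constants $c,C$ below do not depend on $\varepsilon$ or $t$, but how small $t$ must be may depend on $\varepsilon$. Let
\[
L=(\varepsilon t^{-\delta})^a,\qquad g(u)=c_0L\cos(\mu u),\qquad
\mu=\begin{cases}0,&\alpha\ge0,\\ \varepsilon t^{-\delta},&\alpha<0.\end{cases}
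\]
Thus $Lt=\varepsilon^at^\eta$. We shall also choose a cosine $\psi$ of frequency $\lambda\ge1$ and amplitude at most $c_0\lambda^{-\alpha}$. Fix $c_0\le1/(N+1)$, depending only on $\alpha$ and $N$, so small that $jg$ and $jg+\psi$ belong to $\mathcal B$ for $0\le j\le N$ and small $t$.

The difference operator
\[
\mathcal DY=\sum_{j=0}^N(-1)^{N-j}\binom Nj\big(Y(jg+\psi)-Y(jg)\big)
\]
has order $N+1$, so it annihilates every $Y$ of degree at most $N$ in the drift. For such $Y$, applying $\mathcal D$ to the map $f\mapsto U_t^f$ gives
\begin{equation}\label{diff}
|\mathcal DU_t|_{L^2(\Omega\times D)}\le2^{N+1}\err_t(Y).
\end{equation}

\subsubsection{Part (i) for $N<\alpha+\nu$}

Take $\lambda=1$ if $N\le\alpha$, and $\lambda=t^{-\delta}$ otherwise. Let
\[
\psi(u)=c_0\lambda^{-\alpha}\cos(\lambda u-N\pi/2),\qquad
\mathcal E=t\lambda^{-\alpha}(\lambda Lt)^N=\varepsilon^{aN}t^{\ord(N)} .
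\]
We have $\ord(N+1)>\ord(N)$. Theorem~\ref{upper}(ii), which is uniform on $\mathcal B$, therefore gives
\[
\mathcal DU_t=\mathcal D\Psi_{N+1}(t)+o(t^{\ord(N)}).
\]
For $f\in\mathcal B$ the expansion $\Psi_{N+1}$ is formed with $f$ itself. So $\mathcal D\Psi_{N+1}$ is $N!$ times the sum over all plain trees with $N+1$ nodes and all ways to put $\psi$ at one node and $g$ at the others.

A term in which $g$ is differentiated is bounded pointwise by $C(\mu/\lambda)\mathcal E\le C\varepsilon\mathcal E$. The only other term is $I[\psi^{(N)}(O)I[g(O)]^N]_t$. Since $\|g(O_s)-c_0L\|_q\le C\varepsilon^2L$, replacing $g(O)$ by $c_0L$ changes it by at most $C\varepsilon^2\mathcal E$ in $\|\cdot\|_2$. After this replacement its expectation at $x\in D_0$ is
\[
c_0^{N+1}\lambda^{N-\alpha}L^N\,I\big[e^{-\lambda^2\rho/2}I[1]^N\big]_t(x)\ge c\,\mathcal E,
\]
by \eqref{box} and $\lambda^2\rho_s\le C$. Choose $\varepsilon$ small, then $t$ small, and use \eqref{diff}.

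\subsubsection{Part (i) for $N\ge\alpha+\nu$}

Now take $\lambda=1/(Lt)$. For $\vartheta\in\{0,\pi/2\}$ let
\[
\psi(u)=c_0\varepsilon^3\lambda^{-\alpha}\cos(\lambda u-\vartheta),\qquad
\mathcal E=\varepsilon^3\lambda^{-\alpha-\nu}t^\delta=\varepsilon^{3+a(\alpha+\nu)}t^\omega .
\]
Then $\lambda t^\delta\ge1$. The drifts $jg+\psi$ are bounded by $M=L+\varepsilon^3\lambda^{-\alpha}$. As shown after \eqref{dom}, $a\eta\le1-\delta$. Hence $\lambda^{-\alpha}t^{1-\delta}\le\varepsilon^{-1}$, and
\begin{equation}\label{small}
Mt^{1-\delta}\le2\varepsilon^2\qquad\text{for small }t.
\end{equation}
Consider a field $V=O+I[h]$ with $|h|\le M$. Lemma~\ref{key} applies to it with $\eta'=1$. The second term in \eqref{keyest} can be dropped, because $M\lambda^{-\nu}\le2(\lambda t^\delta)^{-\nu}$ by \eqref{small}.

Write $U^j=U^{jg+\psi}$ and decompose
\[
U^j=O+jw+X^j+Q^j,\qquad w=c_0L\,I[1],\quad X^j=jI[g(U^j)-c_0L],\quad Q^j=I[\psi(U^j)].
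\]
Lemma~\ref{key} with $\gamma=\nu$ gives $[Q^j]_\delta\le C\mathcal E$. By \eqref{small}, $\|U_s^j\|_q\le Ct^\delta$ for $s\le t$, so $[X^j]_1\le C\varepsilon^2Lt=C\varepsilon^2/\lambda$.

The Lipschitz constant of $jg$ is at most $L\mu$, and $tL\mu\le t^{1-2\delta}\to0$. Subtracting the equations for $U^j$ and $U^{jg}$ therefore yields
\[
\|U_t^j-U_t^{jg}-Q_t^j\|_2\le Ct^{1-2\delta}\mathcal E .
\]

Next,
\[
Q^j-I[\psi(O+jw)]=\int_0^1I[\psi'(V^\theta)(X^j+Q^j)]\,d\theta,\qquad V^\theta=(1-\theta)(O+jw)+\theta U^j .
\]
Each $V^\theta$ has the form $O+I[h]$ with $|h|\le M$. Apply Lemma~\ref{key} with $\gamma=\nu$ to the term with $X^j$, and with $\gamma=1$ to the term with $Q^j$. This bounds the difference in $\|\cdot\|_2$ by
\[
Ct\varepsilon^3\lambda^{1-\alpha}\Big((\lambda t^\delta)^{-\nu}\frac{\varepsilon^2}{\lambda}+(\lambda t^\delta)^{-1}\mathcal E\Big)\le C\varepsilon^2\mathcal E .
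\]
Summing over $j$, we obtain for small $t$
\begin{equation}\label{mainterm}
\big\|\mathcal DU_t-c_0\varepsilon^3\lambda^{-\alpha}\operatorname{Re}(e^{-i\vartheta}\Xi)\big\|_2\le C\varepsilon^2\mathcal E,
\end{equation}
where $\Xi=I[e^{i\lambda O}\zeta]_t$ and $\zeta=(e^{i\lambda w}-1)^N$.

It remains to bound $\Xi$ from below. The function
\[
\zeta=(2i\sin(\lambda w/2))^Ne^{iN\lambda w/2}
\]
is deterministic, and $0\le N\lambda w\le1$. So any two of its values $\zeta,\zeta'$ satisfy $\operatorname{Re}(\zeta\overline{\zeta'})\ge\frac12|\zeta||\zeta'|$. Consequently the integrand in
\[
\E|\Xi(x)|^2=\int P_{t-s}(x,y)P_{t-s'}(x,y')\operatorname{Re}\big(\zeta_s(y)\overline{\zeta_{s'}(y')}\big)\,e^{-\frac{\lambda^2}2\E|O_s(y)-O_{s'}(y')|^2}\,dy\,ds\,dy'\,ds'
\]
is nonnegative.

Let $x\in D_0$ and $\tau=\lambda^{-1/\delta}\le t$. Restrict the integral to pairs of points of $\mathcal Q_x$ with $|s-s'|\le\tau$ and $|y-y'|\le\ell(\tau)$. This set has measure at least $c\,t\ell(t)\,\tau\ell(\tau)$. On it the integrand is at least $c/\ell(t)^2$, by \eqref{box} and \eqref{var}. Hence
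\[
\E|\Xi(x)|^2\ge c\,t^{2\delta}\tau^{2-2\delta}=c\,t^{2\delta}\lambda^{-2\nu}.
\]
For one of the two values of $\vartheta$, the main term in \eqref{mainterm} thus has norm at least $c\,\mathcal E$ in $L^2(\Omega\times D)$. Choose $\varepsilon$ small and use \eqref{diff}. This completes the proof of (i).

\subsubsection{Part (ii)}

Let $\lambda=t^{-\delta}$ and $f(u)=c_0\lambda^{-\alpha}\cos(\lambda u)$. Then
\[
|U_t^f-O_t-I[f(O)]_t|\le t^2\sup|f|\sup|f'|\le t^{1+\alpha\delta}\,t^{1-2\delta}.
\]
Fix an even $n>\max(N,1)$, and let $H_n$ be the $n$th monic Hermite polynomial. For $x\in D_0$ put
\[
\xi=O_t(x)/\rho_t(x)^{1/2},\qquad \Gamma_s(y)=\E[O_s(y)\xi].
\]
For almost every $x$, both $Y(f)(x)$ and $O_t(x)$ are orthogonal to $H_n(\xi)$. Moreover,
\[
\E[\cos(\lambda O_s(y))H_n(\xi)]=(-1)^{n/2}e^{-\lambda^2\rho_s(y)/2}(\lambda\Gamma_s(y))^n .
\]
By \eqref{hk}, for $s\in[t/2,t]$,
\[
P_{t-s}\Gamma_s(x)=\frac{\rho_t(x)-\rho_{t-s}(x)}{\rho_t(x)^{1/2}}\ge ct^\delta .
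\]
Since $n$ is even, Jensen's inequality gives
\[
\big|\E[I[f(O)]_t(x)H_n(\xi)]\big|\ge c\lambda^{-\alpha}\int_{t/2}^t(\lambda P_{t-s}\Gamma_s(x))^n\,ds\ge ct^{1+\alpha\delta}.
\]
By the Cauchy--Schwarz inequality, $|U_t^f(x)-Y(f)(x)|_{L^2(\Omega)}\ge ct^{1+\alpha\delta}$ for small $t$ and almost every $x\in D_0$. Integration over $D_0$ proves (ii).\qed

\begin{thebibliography}{99}\small
\bibitem{AGK} Anzeletti, L., Gerencs\'er, M. and Kremp, H. (2026). Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise. arXiv:2608.28727.
\bibitem{ABLM} Athreya, S., Butkovsky, O., L\^e, K. and Mytnik, L. (2024). Well-posedness of stochastic heat equation with distributional drift and skew stochastic heat equation. \emph{Comm. Pure Appl. Math.} \textbf{77}. arXiv:2011.13498.
\bibitem{BDG} Butkovsky, O., Dareiotis, K. and Gerencs\'er, M. (2023). Optimal rate of convergence for approximations of SPDEs with nonregular drift. \emph{SIAM J. Numer. Anal.} \textbf{61}.
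\bibitem{CG} Catellier, R. and Gubinelli, M. (2016). Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} \textbf{126}.
\bibitem{DJR} Da Prato, G., Jentzen, A. and R\"ockner, M. (2019). A mild It\^o formula for SPDEs. \emph{Trans. Amer. Math. Soc.} \textbf{372}.
\bibitem{DGK} Djurdjevac, A., Gerencs\'er, M. and Kremp, H. (2024). Higher order approximation of nonlinear SPDEs with additive space-time white noise. arXiv:2406.03058.
\bibitem{EMY} Ellinger, S., M\"uller-Gronbach, T. and Yaroslavtseva, L. (2025). Sharp lower error bounds for strong approximation of SDEs with a drift coefficient of H\"older or Sobolev regularity using a Weierstra\ss{} scale. arXiv:2504.20728.
\bibitem{FGP} Flandoli, F., Gubinelli, M. and Priola, E. (2010). Well-posedness of the transport equation by stochastic perturbation. \emph{Invent. Math.} \textbf{180}.
\bibitem{FP} Fournier, N. and Printems, J. (2010). Absolute continuity for some one-dimensional processes. \emph{Bernoulli} \textbf{16}.
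\bibitem{GHR} Gouden\`ege, L., Haress, E. M. and Richard, A. (2024). Numerical approximation of the stochastic heat equation with a distributional reaction term. arXiv:2405.08201.
\bibitem{GP} Gubinelli, M. and Perkowski, N. (2015). Lectures on singular stochastic PDEs. arXiv:1502.00157.
\bibitem{GyP} Gy\"ongy, I. and Pardoux, E. (1993). On quasi-linear stochastic partial differential equations. \emph{Probab. Theory Related Fields} \textbf{94}.
\bibitem{J} Jentzen, A. (2010). Taylor expansions of solutions of stochastic partial differential equations. \emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{14}. arXiv:0904.2232.
\bibitem{JK} Jentzen, A. and Kloeden, P. (2010). Taylor expansions of solutions of stochastic partial differential equations with additive noise. \emph{Ann. Probab.} \textbf{38} 532--569.
\bibitem{JKbook} Jentzen, A. and Kloeden, P. (2011). \emph{Taylor Approximations for Stochastic Partial Differential Equations}. SIAM, Philadelphia.
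\bibitem{KP} Kloeden, P. and Platen, E. (1992). \emph{Numerical Solution of Stochastic Differential Equations}. Springer, Berlin.
\bibitem{Le} L\^e, K. (2020). A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} \textbf{25}.
\end{thebibliography}

\end{document}
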